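\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\pp}{\mathfrak p}
\newcommand{\e}{\mathbf e}\newcommand{\eps}{\varepsilon}\newcommand{\G}{\mathcal G}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thmintro}{Theorem}[section]
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\title{Exact Galois groups of hypergeometric series modulo $p$}
\author{Claude}
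\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Galois group over $\bar\F_p(x)$ of the reduction modulo $p$ of every series ${}_nF_{n-1}$ with rational parameters and irreducible differential equation, for all large primes $p$ at which the reduction exists. Outside explicit families, it is a full general linear group extended by scalars. This replaces the embedding theorems of Caruso, F\"urnsinn and Vargas-Montoya by equalities, and proves the geometric part of their uniformization conjecture for these series.

We then show that the conjecture itself is false, already for a series of multinomial coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f(x)={}_nF_{n-1}(\alpha,\beta;x)$ be a hypergeometric series whose parameters are rational, with least common denominator $d$, and lie outside $\Z_{\le0}$. Such a series is seldom algebraic, but its reductions modulo primes are algebraic whenever they exist (see \cite{Var24,CF26}). It is then natural to ask for their Galois groups.

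Caruso, F\"urnsinn and Vargas-Montoya \cite[Theorems 1.1 and 3.2.12]{CFV25} proved that, for large $p$, the Galois group over $\F_q(x)$ embeds into $\GL_w(\F_q)$, where $q$ and $w\le n$ are recalled below. For ${}_2F_1((\alpha_1,\alpha_2),(1);x)$ they gave a sharper upper bound, showed that it is attained when $d$ divides $24$, and predicted that it almost always is \cite[Theorem 1.2]{CFV25}. They also conjectured that, for any $D$-finite series, these groups come from finitely many groups in characteristic zero. Since then, the groups of three Ap\'ery-like series have been computed \cite{CFVZ25}, and annihilating polynomials have been studied further \cite{ABC26,CF26}. To our knowledge, no general lower bound matching these embeddings was available.

In this article we compute the groups. We put $\beta_n=1$ and assume $\alpha_i-\beta_j\notin\Z$ for all $i,j$, which means that the hypergeometric equation is irreducible. Let $\fa=(\alpha,\beta)$ be the resulting pair of multisets in $\Q/\Z$. Multiples $\lambda\fa$ and translates $\fa+t$ are taken elementwise. Go around $\mathbb R/\Z$, one step up at each $\alpha_i$ and one step down at each $\beta_j$, and let $w(\fa)$ be the number of visits to the lowest level. For $p\nmid d$, we define:
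\begin{itemize}
\item $w=\min_k w(p^k\fa)$;
\item $q=p^\ell$, where $\ell\ge1$ is minimal with $q\fa=\fa$;
\item $q_0=p^{\ell_0}$, where $\ell_0\ge1$ is minimal with $q_0\fa=\fa+t$ for some $t$.
\end{itemize}
We call $\fa$ \emph{induced} if $\fa+\frac1r=\fa$ for some $r\ge2$. We write $\e(a)\in\bar\F_p$ for the reduction of $\exp(2\mathbf i\pi a)$ at a fixed prime above $p$, and $g^{(Q)}$ for the entrywise $Q$-th power of a matrix. When $w<n$ and $\fa$ is not induced, two cases are exceptional.
\begin{itemize}
\item[(U)] $n=2w$, $\ell_0=2e$ is even, and $p^e\fa=-\fa+t'$ for some $t'$.
\item[(O)] $n=2w+1$ and $-\fa$ is a translate of $\fa$. Then
$\beta=\beta_*+\{0,\pm b_1,\dots,\pm b_w\}$ and $\alpha=\beta_*+\{\frac12,\pm a_1,\dots,\pm a_w\}$ for a unique $\beta_*$, and we set
\[\textstyle\omega_0=\prod_j\big(\e(b_j)+\e(-b_j)+2\big),\qquad \omega_\infty=\prod_j\big(\e(a_j)+\e(-a_j)-2\big).\]
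\end{itemize}

\begin{thmintro}\label{thm:main}
For all large primes $p$ such that $f\in\Z_{(p)}[\![x]\!]$, the Galois group $\Gamma$ of $f\bmod p$ over $\bar\F_p(x)$ is as follows.
\begin{enumerate}
\item[(1)] If $w=n$, it is generated by the companion matrices of $\prod_i(X-\e(\alpha_i))$ and $\prod_j(X-\e(\beta_j))$.
\item[(2)] If $w<n$ and $\fa$ is not induced, then $\Gamma=\langle\Gamma^\circ,g_0,g_1\rangle$, where
\[\Gamma^\circ=\{g\in\GL_w(\F_{q_0}):\det g\in D\},\]
and $g_0\in\GL_w(\F_q)$, $g_1\in\GL_w(\F_{q_0})$ are any matrices satisfying $g_0^{(q_0)}=\e(-t)g_0$ and the conditions below.
\[\begin{array}{c|c|c|c}
&D&g_0&g_1\\\hline
\text{general}&\F_{q_0}^\times&\text{none}&\text{none}\\
\text{\rm(U)}&\F_{p^e}^\times&(\det g_0)^{p^e-1}=\e(\sum\beta_j-wt')&(\det g_1)^{p^e-1}=\e(\sum\alpha_i-\sum\beta_j)\\
\text{\rm(O)}&(\F_{q_0}^\times)^2&\det(\e(\beta_*)g_0)\in\omega_0D&\det g_1\in\omega_0\omega_\infty D
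\end{array}\]
In the general case, $\Gamma$ is also the Galois group over $\F_q(x)$, and it equals $\GL_w(\F_q)$ when $q_0=q$.
\item[(3)] If $w<n$ and $\fa$ is induced, take $r$ maximal, so that $\fa$ is the preimage under multiplication by $r$ of a non-induced pair $\fb$. Let $\Gamma^\circ,g_0,g_1$ be attached to $\fb$. Then $\Gamma$ is generated by the block matrices $\diag(g,1,\dots,1)$ with $g\in\langle\Gamma^\circ,g_1\rangle$ and by $(v_1,\dots,v_r)\mapsto(g_0v_r,v_1,\dots,v_{r-1})$.
\end{enumerate}
\end{thmintro}

\begin{corintro}\label{cor:mum}
Let $n\ge2$, $\beta=(1,\dots,1)$ and $\alpha_i\notin\Z$. For large $p$, the Galois group of $f\bmod p$ over $\F_q(x)$ is $\F_q^\times$, with two exceptions.
\begin{itemize}
\item If $n=2$, $\ell=2e$ and $p^e\alpha=-\alpha$, it has order $m(p^e-1)$, where $m$ is the denominator of $\alpha_1+\alpha_2$.
\item If $\alpha=(\frac12,a,-a)$ modulo $\Z$ and $\e(a)+\e(-a)-2$ is a square in $\F_q$, it is the group of squares.
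\end{itemize}
In particular, for every $d$, the inclusion of \cite[Theorem 1.2]{CFV25} is an equality for all but finitely many $p$.
\end{corintro}

Conjecture 2.2.6 of \cite{CFV25} predicts, for a $D$-finite series, a number field $K$ with two properties for almost all relevant $p$. First, the constant field of the splitting field of $f\bmod p$, called the \emph{residual splitting field}, lies in the residue fields $k_\pp$ of $K$ above $p$. Second, the Galois group is the reduction of one of finitely many subgroups of $\GL_n(K)$.

\begin{thmintro}\label{thm:conj}
\begin{enumerate}
\item[(1)] Let $f$ be as in Theorem~\ref{thm:main} and $K=\Q(\zeta_d)$. There are subgroups $G_\lambda\subseteq\GL_n(K)$, indexed by $(\Z/d\Z)^\times$, such that, for $p$ as in that theorem and $\pp\mid p$, the group $\Gamma$ is isomorphic to the image of $G_{p\bmod d}\cap\GL_n(\mathcal O_{(\pp)})$ in $\GL_n(k_\pp)$.
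\item[(2)] The residual splitting fields of the series
\[\sum_{k\ge0}\frac{(6k+1)!}{(3k+1)!\,k!^3}\,x^k\in\Z[\![x]\!]\]
have unbounded degree over $\F_p$. Hence Conjectures 2.2.6, 2.2.8 and 2.2.11 of \cite{CFV25} are false.
\end{enumerate}
\end{thmintro}

We do not make the threshold on $p$ explicit, and Theorem~\ref{thm:main} does not cover reducible equations.

In Section~\ref{sec:frob}, we rewrite the algebraic relations of \cite{Var24,CFV25} so that their symmetries become visible. These relations are the reduction of Dwork's Frobenius structure \cite{Ked22}, and the zigzag function governing them goes back to Christol \cite{Chr86}. In Section~\ref{sec:zeros}, we find a point at which the Hasse invariants vanish as little as possible. We use Stepanov's method \cite{Ste69}, which Ghosh and Ward \cite{GW16} applied to count roots of truncated hypergeometric series. In Section~\ref{sec:galois}, the inertia group at this point gives the lower bound. This follows the pattern of Igusa's treatment of supersingular points \cite{Igu68}, and Lemma~\ref{lem:global} is modeled on D'Addezio's parabolicity theorem for $F$-isocrystals \cite{DA23}. Section~\ref{sec:counter} contains the counterexample and is independent of the rest.

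\paragraph{Notation.}
We put $\F=\bar\F_p$, $\G=\Gal(\F(x)^{\rm sep}/\F(x))$, $U=\mathbb P^1\setminus\{0,1,\infty\}$ and $\theta=x\frac d{dx}$. We choose inertia elements $\sigma_0,\sigma_1,\sigma_\infty$ at $0,1,\infty$ that multiply $x^a$, $(1-x)^a$, $(1/x)^a$ respectively by $\e(a)$. The order $\ord_\xi$ of a vector is the least order of its coordinates, and its height is $\hgt(s)=-\sum_{\xi\in\mathbb P^1}\ord_\xi s$. The height of a subspace is that of its Pl\"ucker vector. The prime $p$ is always large, so fixed identities in characteristic zero can be reduced modulo $p$.

\section{Hypergeometric Frobenius modules}\label{sec:frob}

\subsection{The zigzag path}

In this section, $\fa=(\alpha,\beta)$ is any pair of disjoint multisets of $n$ elements of $\frac1d\Z/\Z$. Its \emph{labels} are the real numbers above these elements. Away from the labels, we set
\[\textstyle Z_\fa(\tau)=\sum_i\lfloor\tau-\alpha_i\rfloor-\sum_j\lfloor\tau-\beta_j\rfloor+\text{constant},\]
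normalized to have minimum $0$, and we call $h=h(\fa)$ its maximum. A \emph{valley} (resp.\ \emph{summit}) is a maximal interval on which $Z_\fa=0$ (resp.\ $Z_\fa=h$). We have $Z_{-\fa}(-\tau)=h-Z_\fa(\tau)$. Counting downward steps gives
\begin{equation}\label{eq:count}
w(\fa)=n\ \text{ if }h=1,\qquad n\ge w(\fa)+w(-\fa)+h-2\ \text{ if }h\ge2.
\end{equation}

List the labels in increasing order, with multiplicities, as the edges of a path with vertex set $\Z$. An edge $\eps$ ascends if its label $\gamma_\eps$ comes from $\alpha$, and descends otherwise. Its lower and upper ends are $\eps^-$ and $\eps^+$. A real number $\tau$ which is not a label designates the vertex between the labels surrounding it. A \emph{solution} is a family $(y_i)_{i\in\Z}$ in a differential field such that
\[y_{\eps^+}=(\theta+\gamma_\eps)\,y_{\eps^-},\qquad y_{i+2n}=x^{-1}y_i.\]

A \emph{window} is an open interval $J$ of length $1$ whose endpoints are not labels. Number the vertices of the corresponding part of the path $0,\dots,2n$. If $(\theta+a)y=(\theta+b)y'$ with $a\ne b$, then $y''=(y'-y)/(a-b)$ satisfies $y=(\theta+b)y''$ and $y'=(\theta+a)y''$. An ascent followed by a descent can thus be replaced by a descent followed by an ascent. Repeating this, we obtain a constant linear combination $y^\flat$ of $y_0,\dots,y_{2n}$ with
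\[y_i=P_i(\theta)y^\flat,\qquad P_i(X)=\prod_{\text{ascents before }i}(X+\gamma_\eps)\prod_{\text{descents after }i}(X+\gamma_\eps),\]
the products being over edges of $J$. Put $B=P_0$ and $A=P_{2n}$. Solutions then correspond to solutions of the hypergeometric equation $B(\theta)y^\flat=xA(\theta)y^\flat$.

We let $H(\fa)$ be the associated differential module, with coordinates $(\theta^jy^\flat)_{0\le j<n}$. The $y_i$ are linear forms on it, and solutions are its horizontal vectors. Changing the window changes the coordinates by a matrix invertible on $U$. Let $\gamma_v$ be the left endpoint of a valley $v$. We define
\[\pi(y)=(y_v)_{\gamma_v\in J},\]
a map from $H(\fa)$ to a space of dimension $w(\fa)$.

\begin{lem}\label{lem:pi}
The $n$ forms $y_{\eps^-}$, for $\eps$ a descent in $J$, are coordinates at $x=0$. The map $\pi$ is surjective at every point of $U\cup\{0\}$.
\end{lem}

\begin{proof}
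At $x=0$, the space of linear forms is $\F[X]/(B)$. As $A$ is prime to $B$, the $P_{\eps^-}$ generate a complete flag of ideals of this ring, so they form a basis. This settles the point $0$.

At $\xi\in U$, the space of linear forms is the space of polynomials of degree at most $n$ modulo $B-\xi A$. Start $J$ in a valley. Then the $P_v$ have degree $n$, the last one is $A$, and they are independent together with $B$. So they remain independent modulo $B-\xi A$.
\end{proof}

\subsection{The Frobenius map}

When $p\rho$ is not a label of $p\fa$, we put
\[c_\fa(\rho)=\frac{\prod_i\lfloor p\{\rho-\alpha_i\}\rfloor!}{\prod_j\lfloor p\{\rho-\beta_j\}\rfloor!}\in\F_p^\times,\]
where $\{\cdot\}$ is the fractional part. From $m!\,(p-1-m)!\equiv(-1)^{m+1}$ and $\lfloor p\{\rho\}\rfloor=\lfloor p\rho\rfloor-p\lfloor\rho\rfloor$, we get
\begin{equation}\label{eq:wilson}
c_\fa(\rho)\,c_{-\fa}(-\rho)=\pm(-1)^{Z_{p\fa}(p\rho)+Z_\fa(\rho)},
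\end{equation}
with a sign independent of $\rho$. For a valley $v\subset\mathbb R$ of $\fa$, we set
\[(Q_v)_\tau=\sum_{r\in\Z,\ (\tau+r)/p\,\in\,v}c_\fa\Big(\frac{\tau+r}p\Big)\,x^r.\]

\begin{lem}\label{lem:Q}
Each $Q_v$ defines a solution for $p\fa$. Choose windows $J$ for $\fa$ and $J'$ for $p\fa$. The vectors $Q_v$ with $\gamma_v\in J$ are independent at every point of $U$. The vectors $x^{-m_v}Q_v$ are regular and independent at $0$, where $m_v$ is the integer such that $p\gamma_v-m_v\in J'$.
\end{lem}

\begin{proof}
Let $\tau$ cross an ascending label $a$ of $p\fa$, of multiplicity $\mu$. The number $(a+r)/p$ is a label of $\fa$ exactly when $r+a\equiv0\pmod p$. If $r+a\not\equiv0$, the crossing changes $\mu$ factorials and multiplies the coefficient of $x^r$ by $(r+a)^\mu$. If $r+a\equiv0$, then $(\tau+r)/p$ has just ascended, so the new coefficient is $0$. Thus the crossing applies $(\theta+a)^\mu$. Descending labels are symmetric, nothing changes between labels, and $(Q_v)_{\tau+1}=x^{-1}(Q_v)_\tau$. So $Q_v$ is a solution.

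By the construction of $y^\flat$, the lowest exponent of $Q_v^\flat$ is $m_v$, and the exponents of all the $Q_v^\flat$ lie in an interval of length at most $p(1-\frac1d)+1<p$. The $m_v$ are distinct modulo $p$, so a Vandermonde determinant gives the assertion at $0$. If a constant combination of the $Q_v$ vanishes at $\xi\in U$, the differential equation forces it to vanish there to order $p$. In view of its exponents, it is zero.
\end{proof}

We define the $p$-linear map
\[\varphi:H(\fa)\to H(p\fa),\qquad\varphi(y)=\sum_{\gamma_v\in J}y_v^p\,Q_v.\]
It does not depend on $J$, it factors through $\pi$, and its values are solutions. It has two symmetries.
\begin{itemize}
\item \emph{Translation.} The map $T_t:H(\fa)\to H(\fa+t)$ given by $(T_ty)_{\tau+t}=x^{-t}y_\tau$ satisfies $\varphi T_t=T_{pt}\varphi$, since $c_{\fa+t}(\rho+t)=c_\fa(\rho)$. It is the identity when $t\in\Z$.
\item \emph{Inversion.} Put $\fa^\circ=(-\beta,-\alpha)$. The formula $\tilde y_\tau(x)=(-1)^{Z_\fa(-\tau)}y_{-\tau}(1/x)$ sends solutions for $\fa$ to solutions for $\fa^\circ$. It commutes with $\varphi$ up to sign, by \eqref{eq:wilson} and $c_{\fa^\circ}=1/c_{-\fa}$.
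\end{itemize}

\subsection{Duality}

We index $z\in H(-\fa)$ by the vertices of the path of $\fa$, through $\tau\mapsto-\tau$. For a solution, $z_{\eps^-}=(\theta-\gamma_\eps)z_{\eps^+}$ and $z_{i+2n}=xz_i$. The map $\pi^*$ attached to $-\fa$ records the coordinates at the summits. We put
\[[y,z]=\sum_{\eps\text{ in }J}\operatorname{sg}(\eps)\,(-1)^{Z_\fa(\eps^+)}\,y_{\eps^-}z_{\eps^+},\]
where $\operatorname{sg}$ is $1$ on ascents and $-1$ on descents.

\begin{lem}\label{lem:dual}
\begin{enumerate}
\item[(1)] The pairing is horizontal. In the coordinates of the windows $J$ and $-J$, its matrix is constant and invertible. If $\fa=-\fa$, it is $(-1)^{h+1}$-symmetric.
\item[(2)] We have $[\varphi y,\varphi z]=0$ if $h(\fa)\ge2$, and $[\varphi y,\varphi z]=\pm[y,z]^p$, with a fixed sign, if $h(\fa)=1$.
\item[(3)] If $h=2$, then $\ker\pi$ and $\ker\pi^*$ are orthogonal. If $h=3$ and equality holds in \eqref{eq:count}, the pairing has rank at most $1$ on $\ker\pi\times\ker\pi^*$.
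\end{enumerate}
\end{lem}

\begin{proof}
(1) For solutions, $\theta(y_{\eps^-}z_{\eps^+})=y_{\eps^+}z_{\eps^+}+y_{\eps^-}z_{\eps^-}$, so $\theta[y,z]$ telescopes to zero. The same telescoping shows that the matrix of the pairing is the matrix of coefficients of
\[\pm\frac{A(X)B(-X')-B(X)A(-X')}{X+X'}.\]
This is a B\'ezoutian, with determinant $\pm\operatorname{Res}(A,B)\neq0$. If $\fa=-\fa$, the reflection of the path preserves $\operatorname{sg}$, exchanges lower and upper ends, and replaces $Z$ by $h-Z$. This gives the symmetry.

(2) The function $[\varphi y,\varphi z]$ is killed by $\theta$. It is a sum of monomials $x^{r+r'}$ times $p$-th powers, so we may keep only the terms with $r'\equiv-r\pmod p$. Consider such a term, coming from an edge of label $a$. It vanishes unless $(a+r)/p$ lies in the closure of a valley and of a summit of $\fa$. In that case $(a+r)/p$ is a label of multiplicity $h$, and $r+a\equiv0$. The relations along the $h$ edges of label $a$ show that the term contains the factor $(r+a)^{h-1}$. This proves the case $h\ge2$.

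If $h=1$, the surviving terms correspond to the edges $\eps$ of $\fa$. Let $\rho^\pm$ lie just beside $\gamma_\eps$, on the side of $\eps^\pm$. Then $c_\fa(\rho^-)=-c_\fa(\rho^+)$, and the term of $\eps$ is
\[\operatorname{sg}(\eps)\,(-1)^{Z_{p\fa}(p\rho^+)}\,c_\fa(\rho^-)\,c_{-\fa}(-\rho^+)\,(y_{\eps^-}z_{\eps^+})^p.\]
We conclude by \eqref{eq:wilson}.

(3) If $h=2$, every edge touches a valley or a summit. In the second case, the only edges of a period that touch neither are one descent $\eps$ and the next ascent $\eps'$. The forms on the two sides of a valley $v$ differ by a multiple of $y_v$. Hence $y_{\eps^-}=y_{\eps'^-}$ on $\ker\pi$, and the rank is at most $1$.
\end{proof}

\subsection{The Galois representation}

Let $L(\fa)\subseteq H(\fa)$ be the $\F(x)$-span of the image of a high power of $\varphi^\ell$. Let $V(\fa)$ be the set of periodic points of $\varphi^\ell$ in $H(\fa)\otimes\F(x)^{\rm sep}$. By Katz's equivalence \cite[Proposition 4.1.1]{Kat73}, $V(\fa)$ is an $\F$-linear representation of $\G$, defined over $\F_q$, and an $\F$-basis of $V(\fa)$ is a basis of $L(\fa)\otimes\F(x)^{\rm sep}$.

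The representation $V(p\fa)$ is the Frobenius twist of $V(\fa)$. The representation $V(\fa+t)$ is its twist by the Kummer character of $x^{-t}$, and $V(\fa^\circ)$ is its pullback by $x\mapsto1/x$.

We now return to the series $f$. For large $p$, it is $p$-integral if and only if $Z_{p^k\fa}(0^+)=0$ for all $k$ \cite[Theorem 3.1.3]{CFV25}. Let $f_\fa$ be the series whose parameters are the representatives of $\fa$ in $(0,1]$. By contiguity and irreducibility, each of $f$ and $f_\fa$ is a $\Q(x)$-linear combination of the derivatives of the other. Their reductions thus generate the same field, and we may assume $f=f_\fa$.

\begin{prop}\label{prop:series}
If $f$ is $p$-integral, then $f\bmod p$ is the coordinate $y_{0^+}$ of a vector $\mathbf f\in V(\fa)$ with $\varphi^\ell\mathbf f\in\F_p^\times\mathbf f$. If moreover $V(\fa)$ is irreducible, $\Gamma$ is the image of $\G$ in $\GL(V(\fa))$.
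\end{prop}

\begin{proof}
Write $[\,\cdot\,]$ for the indicator of a condition. For $0<\tau\le1^+$, the series
\[(\mathbf f_\fa)_\tau=\sum_m\frac{\prod_i(\alpha_i)_{m+[\alpha_i<\tau]}}{\prod_j(\beta_j)_{m+[\beta_j<\tau]}}\,x^m\]
define a solution, with coordinate $f_\fa$ at $0^+$. They are $p$-integral by contiguity.

Let $\gamma\in(0,1]$ be a parameter, and let $\gamma'\in(0,1]$ represent $p\gamma$. For $0\le r<p$, put $\rho_r=(0^++r)/p$ and $\delta=[\gamma<\rho_r]$. Separating the factors divisible by $p$ and using Wilson's theorem, we find
\[(\gamma')_{pm+r}\in(-p)^{m+\delta}\,(\gamma)_{m+\delta}\,\frac{\lfloor p\{\rho_r-\gamma\}\rfloor!}{\lfloor p\{\rho_0-\gamma\}\rfloor!}\cdot\big(1+p\Z_{(p)}\big).\]
Hence the coefficient of $x^{pm+r}$ in $f_{p\fa}$ is congruent to $(-p)^{Z_\fa(\rho_r)}c_\fa(\rho_r)/c_\fa(\rho_0)$ times the coefficient of $x^m$ in $(\mathbf f_\fa)_{\rho_r}$. The solutions $\varphi\mathbf f_\fa$ and $c_\fa(\rho_0)\mathbf f_{p\fa}$ therefore agree at $0^+$. They are equal, because this coordinate and its derivatives determine a solution. Iterating gives the first assertion.

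If $V(\fa)$ is irreducible, the equivariant map $y\mapsto y_{0^+}$ identifies it with the span of the conjugates of $f\bmod p$.
\end{proof}

\section{Zeros of Hasse invariants}\label{sec:zeros}

In this section, $\fa$ is not induced and $w<n$. We write $\fa_k=p^k\fa$, and correspondingly $H_k,\pi_k,L_k,V_k,w_k$. We say that $\fa$ is \emph{self-dual} if $-\fa$ is a translate of $\fa$, and \emph{unitary} if $\ell_0=2e$ and $-\fa$ is a translate of $\fa_e$. In all other cases, no $\fa_k$ is a translate of $-\fa$. We also fix an integer $r\ge1$, which exceeds $1$ only in Subsection~\ref{ssec:induced}.

\subsection{The picture in characteristic zero}

We use the following results of Beukers and Heckman \cite[Theorems 4.8 and 6.5]{BH89}, in the form of \cite[Theorem 3.5.8]{Kat90}. The local monodromy of $H(\fa)$ at $1$ is a pseudo-reflection. If $\fa$ is not induced and $h(\lambda\fa)\ge2$ for some $\lambda$ prime to $d$, the identity component of the differential Galois group is $\SL_n$, $\mathrm{Sp}_n$, or $\mathrm{SO}_n$ with $n\ge3$. It is the same for all $H_k$, whose monodromy representations are Galois conjugate.

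Let $G$ be the identity component of the differential Galois group of $\bigoplus H_k(\zeta x)$. Here $\zeta^r=1$, and $0\le k<e$ in the unitary case, while $0\le k<\ell_0$ otherwise.

\begin{lem}\label{lem:goursat}
The group $G$ is the product of the groups of the summands. These are symplectic or orthogonal if $\fa$ is self-dual, and equal to $\SL_n$ otherwise.
\end{lem}

\begin{proof}
Suppose that $H(\fa')$ is the twist of $H(\fa)$ by a character. If the character is unramified at $1$, then $\fa'$ is a translate of $\fa$. Otherwise, comparing the pseudo-reflections gives $n=2$, and then $\fa'$ is a translate of $-\fa$, since the dual of $H(\fa)$ is its twist by $\det^{-1}$. Together with Lemma~\ref{lem:dual}(1), this proves the second assertion.

For the first, we use the Goursat--Kolchin--Ribet argument \cite[\S1.8]{Kat90}. The Lie algebra of each factor has no nonzero proper ideal stable under monodromy: for $\mathfrak{so}_4$, the reflection swaps the two ideals. If $G$ is not the product, two of these Lie algebras are therefore equivariantly isomorphic. The isomorphism comes from a linear map between the standard representations, possibly after dualizing one of them. (For $\mathfrak{so}_8$, triality does not commute with the outer class of a reflection.) The two summands are then projectively isomorphic up to duality. They have the same $\zeta$, as one sees from the ramification, and the first paragraph shows that they have the same $k$.
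\end{proof}

Let $X_k$ be the variety of $w$-planes in $H_k$, required to be isotropic if $\fa$ is self-dual. Let $\Delta_k\subset X_k$ be the locus of planes meeting $\ker\pi_k$ nontrivially. In the self-dual and unitary cases, $2w\le n$ by \eqref{eq:count}. In the orthogonal case, all $h(\fa_k)$ are odd, so $2w_k<n$ or $w_k=n$. Thus each $X_k$ is a single $G$-orbit.

We put $Y=\prod_{0\le k<\ell_0}X_k$. In the unitary case, we replace $X_k\times X_{k+e}$ by its subvariety of mutually orthogonal pairs, which is the variety of flags of type $(w,n-w)$ in $H_k$. By Lemma~\ref{lem:goursat}, $\prod_\zeta Y(\zeta x)$ is a single $G$-orbit.

We need a classical fact on spinors \cite{Che54}: in dimension $2w+1$, the Pl\"ucker vector of a maximal isotropic subspace is the square of a pure spinor. For two such vectors, and relative to a unimodular lattice at $\xi$, it gives
\begin{equation}\label{eq:spin}
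\ord_\xi[s,s']\equiv\ord_\xi s+\ord_\xi s'\pmod2\qquad\text{if }[s,s']\ne0.
\end{equation}
In case (O), each $\fa_k$ has $h=1$, or $h=3$ and $w_k=w$. When $h=3$, Lemma~\ref{lem:dual}(3) shows that $(\ker\pi_k)^\perp$ is maximal isotropic. In case (U), each $\fa_k$ has $h=1$, or $h=2$ and $w_k=w_{k+e}=w$. When $h=2$, the same lemma gives $\ker\pi_{k+e}=(\ker\pi_k)^\perp$.

\begin{lem}\label{lem:schubert}
\begin{enumerate}
\item[(1)] The codimension of $\Delta_k$ is at least $w_k-w+1$. The planes meeting $\ker\pi_k$ in dimension at least $2$ have codimension at least $2$.
\item[(2)] If $w_k=w$, the divisor of the linear form $\det\pi_k$ on $Y$ is reduced, except in case {\rm(O)}, where it is twice a reduced divisor.
\item[(3)] For $0\le k<\ell_0$, these divisors have no common component, except that $\Delta_k=\Delta_{k+e}$ in case {\rm(U)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lines of $\ker\pi_k$ form a variety of dimension $n-w_k-1$, and the planes containing a given line have codimension $n-w$. In the orthogonal case only isotropic lines occur, and both numbers drop by $1$. This gives the first bound. Over the second locus, the incidence variety has fibers of positive dimension.

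(2) and (3). The Picard group of a flag variety is free on fundamental weights $\varpi_i$, and effective classes are dominant. The class of $\det\pi_k$ is $\varpi_w$ in the $k$-th factor, with three exceptions. It is $\varpi_w+\varpi_{w+1}$ for $\mathrm{SO}_{2w+2}$. It is $2\varpi_w$ in case (O), where the divisor is double by the fact on spinors. In the unitary case, $\det\pi_{k+e}$ has class $\varpi_{n-w}$ in the $k$-th factor. Both assertions follow, using the remarks before the lemma for case (U).
\end{proof}

\subsection{A counting lemma}

It is enough to prove Theorem~\ref{thm:main} along an arbitrary nonprincipal ultrafilter on the primes. We fix one, and the symbols $O(\cdot)$ and $o(\cdot)$ refer to it. The class of $p$ modulo $d$ is then fixed. The ultraproduct $C$ of the fields $\bar\F_p$ is isomorphic to $\mathbb C$, and elements of $C(x)$ are families of rational functions of bounded degree.

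Let $\mathcal Y$ be $X_k$ or $\prod_\zeta Y(\zeta x)$, in its Pl\"ucker--Segre embedding, and let $R$ be its homogeneous coordinate ring over $C(x)$. The connection extends $\theta$ to a derivation of $R$ such that $(\theta P)(s)=\theta(P(s))$ for solutions $s$. By differential Galois theory, a homogeneous ideal stable under $\theta$ defines a subvariety that is geometrically $G$-stable. \emph{Such a subvariety is therefore empty or equal to $\mathcal Y$.}

For each $p$, let $s$ be a nonzero solution over $\F(x)$ lying on $\mathcal Y$. For $P\in R$ of degree $m$, we put $\lambda_\xi(P)=\ord_\xi P(s)-m\ord_\xi s$.

\begin{lem}\label{lem:stepanov}
\begin{enumerate}
\item[(1)] The point $s$ is generic in $\mathcal Y$ over $C(x)$. In particular, $\hgt(s)\to\infty$.
\item[(2)] For each nonzero $P$, we have $\lambda_\xi(P)\le O(1)$ uniformly in $\xi\in\mathbb P^1$.
\item[(3)] If $\Sigma\subset\mathcal Y$ is closed of codimension at least $2$, then $s(\xi)\in\Sigma$ for only $o(\hgt s)$ points $\xi$.
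\end{enumerate}
\end{lem}

\begin{proof}
(1) The ideal of $s$ is stable under $\theta$. A point of bounded height is rational over $C(x)$, hence not generic.

(2) Finitely many forms $P,\theta P,\dots,\theta^{j_0}P$ have no common zero on $\mathcal Y$. The Nullstellensatz gives $\min_{j\le j_0}\lambda_\xi(\theta^jP)\le O(1)$. On the other hand, $\lambda_\xi(\theta^jP)\ge\lambda_\xi(P)-j$.

(3) Let $I$ be the ideal of $\Sigma$, and let $I_N$ be the set of $P\in R_m$ with $\theta^jP\in I$ for all $j<N$. By Leibniz's rule, $I_N$ is a $C(x)$-subspace, and $\theta^N$ induces a linear injection $I_N/I_{N+1}\to(R/I)_m$. So $I_N$ has codimension $O(Nm^{\dim\mathcal Y-2})$ in $R_m$, whereas $\dim R_m\gg m^{\dim\mathcal Y}$. For large $m$, we can thus fix a nonzero $P\in I_N$ with $N\gg m^2$. By (1), $P(s)\ne0$.

Let $\xi$ be an ordinary point. Comparing leading terms in the differential equation gives $p\mid\ord_\xi s$, so we can rescale $s$ to a solution of order $0$ at $\xi$. If $s(\xi)\in\Sigma$ and $\xi$ avoids a set of bounded size, all the $\theta^j(P(s))$ with $j<N$ vanish at $\xi$. As $p>N$, we get $\lambda_\xi(P)\ge N$.

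Now $\sum_\xi\lambda_\xi(P)=m\hgt(s)$, and the negative terms contribute $O(1)$. There are therefore at most $\frac mN\hgt(s)+O(1)$ such points. Finally, $m/N$ is arbitrarily small.
\end{proof}

\subsection{Finding a good point}

\begin{prop}\label{prop:rank}
Each $L_k$ has dimension $w$, the map $\pi_k$ is injective on it, and $(L_k)_k$ is a point of $Y$.
\end{prop}

\begin{proof}
Start from a level $k$ with $w_k=w$, so that $h(\fa_k)\ge2$. The span of $\varphi(H_k)$ has dimension $w$. By Lemma~\ref{lem:dual}(2), it and all its later images are isotropic when $\fa$ is self-dual. A $w$-plane of $X_j$ spanned by solutions is generic by Lemma~\ref{lem:stepanov}(1), so it avoids $\Delta_j$, and its image under $\varphi$ again spans a $w$-plane. The dimension thus never drops, and these planes are the $L_j$. Lemma~\ref{lem:dual}(2) also gives $L(\fa_j)\perp L(-\fa_j)$, which covers the unitary case.
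\end{proof}

Let $s_k$ be a Pl\"ucker vector of $L_k$ that is a solution. The multiplicity of the $k$-th \emph{Hasse invariant} at $\xi$ is
\[\nu_k(\xi)=\ord_\xi(\pi_ks_k)-\ord_\xi s_k.\]
For $\xi\in U$, let $E_k$ be the lattice of points of $\pi_kL_k$ that are integral at $\xi$. By Lemma~\ref{lem:Q}, $\varphi$ induces maps $E_{k-1}\to E_k$, whose matrices $M_k$ satisfy $\ord_\xi\det M_k=\nu_k(\xi)$. The corank of $M_k(\xi)$ is the dimension of $L_k(\xi)\cap\ker\pi_k$. If all the $\nu_k(\xi)$ vanish, $V(\fa)$ is unramified at $\xi$.

We put $\ell_1=e$ in case (U) and $\ell_1=\ell_0$ otherwise. We put $\mu=2$ in case (O) and $\mu=1$ otherwise.

\begin{prop}\label{prop:point}
There exist $k_0$ and $\xi$, with $\xi^r\ne0,1,\infty$, such that:
\begin{itemize}
\item if $k\equiv k_0\pmod{\ell_1}$, then $\nu_k(\xi)=\mu$ and $M_k(\xi)$ has corank $1$;
\item $\nu_k(\xi)=0$ for all other $k$;
\item $\nu_k(\zeta\xi)=0$ for all $k$ and all $\zeta\ne1$ with $\zeta^r=1$.
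\end{itemize}
\end{prop}

\begin{proof}
Let $s$ be the tensor product of the $s_k(\zeta x)$, and choose $k_0$ with $\hgt(s_{k_0})$ maximal. The $Q_v$ have degree $O(p)$, so $\hgt(s_{k+1})\ge p\hgt(\pi_ks_k)-O(p)$. Hence
\[\sum_\xi\nu_{k_0}(\xi)=\hgt(s_{k_0})-\hgt(\pi_{k_0}s_{k_0})\ge\Big(1-\frac1p\Big)\hgt(s_{k_0})-O(1)\gg\hgt(s).\]
By Lemma~\ref{lem:stepanov}(2), the number of $\xi$ with $\nu_{k_0}(\xi)>0$ is $\gg\hgt(s)$. By Lemma~\ref{lem:stepanov}(3), for one of them $s(\xi)$ avoids any prescribed closed subset of codimension at least $2$.

We prescribe the $\Delta_k$ with $w_k>w$, the loci of corank at least $2$, and the intersections of distinct divisors among the $\Delta_k(\zeta x)$. Lemma~\ref{lem:schubert} allows this. We also prescribe, when $w_k=w$, the common zeros of $\theta^j\det\pi_k$ for $0\le j\le\mu$. These have codimension at least $2$. Indeed, the ideal of a component of $\Delta_k$ is not stable under $\theta$, so $\theta$ lowers positive valuations along that component by exactly $1$, and $\det\pi_k$ has valuation $\mu$.

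The last condition gives $\nu_k(\xi)\le\mu$. In case (O), $\nu_k(\xi)$ is even by \eqref{eq:spin}. Finally, $\nu_{k+\ell_0}=\nu_k$ on $U$ by translation. The proposition follows.
\end{proof}

\section{Galois groups}\label{sec:galois}

From now on, $V=V(\fa)$ and $\Gamma$ denotes the image of $\G$ in $\GL(V)$. We shall see that $V$ is irreducible in cases (1) and (2) of Theorem~\ref{thm:main}, so this agrees with the earlier notation by Proposition~\ref{prop:series}.

\subsection{The interlacing case}

We prove Theorem~\ref{thm:main}(1). Here $h(\fa_k)=1$ for all $k$, so $\varphi$ is invertible on $U$ and $V$ has dimension $n$ and is unramified on $U$. We use windows starting in valleys, and take the valley coordinates $y_1,\dots,y_n$, with $y_0=xy_n$. They satisfy $(\theta+\alpha_j)y_{j-1}=(\theta+\beta_j)y_j$. Let $M$ be the matrix of $\varphi:H_k\to H_{k+1}$. For valleys $v=(\gamma_v,\delta_v)$ of $\fa_k$ and $v'$ of $\fa_{k+1}$, the exponents of $M_{v'v}$ lie between $p\gamma_v-\gamma_{v'}$ and $p\delta_v-\delta_{v'}$.

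\paragraph{At $0$ and $\infty$.}
Over $\F[\![x^{1/d}]\!]$, consider the lattices on which all $x^{\gamma_v}y_v$ are integral. The map $\varphi$ preserves them, and has unit determinant by Lemma~\ref{lem:Q}. So $V$ is tame at $0$ and is isomorphic, under inertia, to the reduction of the lattice. Thus $\sigma_0$ has eigenvalues $\e(-\beta_j)$. By inversion, $V$ is tame at $\infty$ and $\sigma_\infty$ has eigenvalues $\e(\alpha_i)$.

\paragraph{At $1$.}
Let $\lambda_k\in(0,1)$ be the total length of the valleys of $\fa_k$ in a period, and put $m=p\lambda_k-\lambda_{k+1}\in(0,p)$. The bounds on exponents give $\ord_1\det M\le m$. Summing the equations above shows that $H_k$ has a simple pole at $1$, with a residue of rank one, of eigenvalue $-\lambda_k$ on $\mathbf 1=(1,\dots,1)$.

The columns of $M(1)$ lie in the kernel of the residue of $H_{k+1}$, so $M(1)$ is singular. Since $[y,z]=\pm\sum_j(y_j-y_{j-1})z_j$, Lemma~\ref{lem:dual}(2) shows that its kernel is spanned by $\mathbf 1$. The solution $M\mathbf 1$ then has order in $(0,m]$ at $1$, and this order is an eigenvalue of the residue modulo $p$. So it equals $m=\ord_1\det M$, and the leading coefficient is a multiple of $\mathbf 1$.

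Put $u=1-x$ and $O=\F[\![u^{1/d}]\!]$. It follows that $\varphi$ preserves the lattices $O^n+u^{-\lambda_k}O\mathbf 1$, with unit determinant. As before, $V$ is tame at $1$ and $\sigma_1$ acts as a pseudo-reflection.

\paragraph{Conclusion.}
The tame fundamental group of $U$ is generated by suitable $\sigma_0,\sigma_1,\sigma_\infty$ with product $1$ \cite[XIII, 2.12]{SGA1}. The matrices $\sigma_\infty$ and $\sigma_0^{-1}$ differ by a matrix of rank one and have coprime characteristic polynomials. By Levelt's theorem \cite[Proposition 3.3 and Theorem 3.5]{BH89}, whose proof holds over $\F$, they generate an irreducible group and are simultaneously conjugate to the companion matrices. \qed

\subsection{Bounding the group from above}

In this subsection and the next, $\fa$ is not induced and $w<n$. The map $\psi=T_{-t}\varphi^{\ell_0}$ is a $q_0$-linear bijection of $V$, with $\psi^{\ell/\ell_0}=\varphi^\ell$. We use a basis of $V$ fixed by $\psi$. As $\psi$ is $x^t$ times a map defined over $\F_p(x)$, the matrix $g$ of $\sigma\in\G$ satisfies
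\begin{equation}\label{eq:descent}
g^{(q_0)}=\frac{\sigma(x^{-t})}{x^{-t}}\,g.
\end{equation}
In particular, $\Gamma\subseteq\F^\times\cdot\GL_w(\F_{q_0})$.

\begin{prop}\label{prop:upper}
The inertia groups at points of $U$ map into $\Gamma^\circ$. The images of $\sigma_0$ and $\sigma_1$ satisfy the conditions imposed on $g_0$ and $g_1$ in Theorem~\ref{thm:main}(2).
\end{prop}

\begin{proof}
In the general case, this is \eqref{eq:descent}. In the exceptional cases, it remains to study the determinant.

\paragraph{Case (U).}
Use windows $J_k$ for $\fa_k$ and $-J_k$ for $-\fa_k$. Let $\Sigma_k$ be the sum of the descending labels in $J_k$. The pairing gives a constant isomorphism $*:\Lambda^wH(\fa_k)\to\Lambda^wH(-\fa_k)$ that sends a plane to its orthogonal. We claim that
\[*\circ\varphi=u_k\cdot\varphi\circ*,\qquad u_k\text{ a unit on }U,\quad\ord_0u_k=p\Sigma_k-\Sigma_{k+1}.\]
If $h=1$, Lemma~\ref{lem:dual}(2) gives $u_k=\pm\det\varphi$, and Lemmas~\ref{lem:pi} and~\ref{lem:Q} apply. If $h=2$, the kernels of $\pi$ and $\pi^*$ are orthogonal complements, so $\det\pi^*\circ*$ and $\det\pi$ differ by a unit on $U\cup\{0\}$. The images of the two maps $\varphi$ are orthogonal complements as well. By Lemma~\ref{lem:Q}, $u_k$ is a unit on $U$, of order $\sum m_v-\sum m_{v^*}$ at $0$, where $v^*$ runs over the valleys of $-\fa_k$. Each descent either enters a valley or leaves a summit, and the claim follows.

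Let $\eta$ and $\eta^*$ be bases of $\det V(\fa)$ and $\det V(-\fa)$ fixed by $\varphi^\ell$, and write $*\eta=g\eta^*$. Then $g^{1-q}=\prod_ku_k^{p^{\ell-1-k}}$, so $\ord_0g=-\Sigma_0$. The character $\det V(\fa)/\det V(-\fa)$ is thus unramified on $U$, with value $\e(-\sum\beta_j)$ at $\sigma_0$. By inversion, its value at $\sigma_\infty$ is $\e(\sum\alpha_i)$, so its value at $\sigma_1$ is $\e(\sum\beta_j-\sum\alpha_i)$. Finally, $(\det V)^{p^e}=\det V(-\fa+t')$ is the twist of $\det V(-\fa)$ by the character of $x^{-wt'}$. This gives the stated values.

\paragraph{Case (O).}
After a translation, we may assume $\beta_*=0$, so that $\fa=-\fa$ and $q=q_0$. Use the window $J=(-\frac12+\delta,\frac12+\delta)$ with $\delta>0$ small. The windows $J$ and $-J$ contain the same descents, so the pairing is unimodular on $U\cup\{0\}$ by Lemmas~\ref{lem:pi} and~\ref{lem:dual}(1). Let $b_{j,k}\in J$ represent $p^kb_j$.

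Let $s$ be the Pl\"ucker vector of a maximal isotropic subspace of $H_k$, with $\varphi s\ne0$. We claim that $\ord_\xi\varphi s-\ord_\xi s$ is even for $\xi\in U$, and that
\begin{equation}\label{eq:parity}
\ord_0\varphi s-\ord_0s\equiv\sum_j(pb_{j,k}-b_{j,k+1})\pmod2.
\end{equation}
If $h=3$, then $\varphi s=[s,s']^p\bigwedge_vQ_v$, where $s'$ is a Pl\"ucker vector of $(\ker\pi_k)^\perp$ of order $0$ on $U\cup\{0\}$. The reflection of the path exchanges descents entering valleys with descents leaving summits. So the $\gamma_v$ are the $b_{j,k}$ up to sign. We conclude by \eqref{eq:spin} and Lemma~\ref{lem:Q}.

If $h=1$, then \eqref{eq:spin} and Lemma~\ref{lem:dual}(2) show that the parity is the same for two transverse subspaces, hence for all. We evaluate it on the subspace where the coordinates of the valleys in $(0,\frac12)$ vanish. This subspace has dimension $w$, and the formula for the pairing shows that it is isotropic. Lemma~\ref{lem:Q} again gives the claim.

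Write $\varphi^\ell s_0=us_0$, so that $\det V$ is the Kummer character of $u^{-1/(q-1)}$. By the claim, it takes square values on inertia groups over $U$. By \eqref{eq:parity}, $\det V(\sigma_0)$ is a square if and only if $N=\sum_j(qb_{j,0}-b_{j,\ell})$ is even. The $q$-th power Frobenius multiplies the reduction of $\prod_j2\cos(\pi b_{j,0})$ by $(-1)^N$, and the square of this element is $\omega_0$. Hence $\det V(\sigma_0)\in\omega_0D$.

Apply this to $\fa^\circ+\frac12$. Then $\omega_0$ is replaced by $(-1)^w\omega_\infty$, and the translation contributes $(-1)^w$ to the determinant. So $\det V(\sigma_\infty)\in\omega_\infty D$, and $\det V(\sigma_1)\in\omega_0\omega_\infty D$.
\end{proof}

\subsection{Bounding the group from below}

\begin{lem}\label{lem:global}
Let $w_k=w$ and fix $m$. For large $p$, every $\G$-stable subspace of $V_k^{\otimes m}$ is stable under $\SL(V_k)$. In case {\rm(U)}, every $\G$-stable subspace of $(V_k\oplus V_{k+e})^{\otimes m}$ is stable under $\SL(V_k)\times\SL(V_{k+e})$.
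\end{lem}

\begin{proof}
Choose such a subspace for each $p$. It is defined over some field $\F_Q$ with $Q=q^j$. Its span descends to a horizontal subspace $S\subseteq L_k^{\otimes m}$ over $\F(x)$, stable under $\varphi^{j\ell}$. The map $\pi_k$ identifies $L_k$ with $\F(x)^w$. There $\varphi^{j\ell}$ has an invertible matrix with entries of degree $O(Q)$, uniformly in $j$. The image $\bar S$ of $S$ thus satisfies
\[Q\hgt(\bar S)\le\hgt(\bar S)+O(Q).\]
So $\bar S$ has bounded height, and is defined over $C(x)$.

Consider the Zariski closure over $C(x)$ of the point $(L_k,S)$. Its ideal is stable under $\theta$, so it is $G$-stable. Since $L_k$ is generic, its part above $X_k\setminus\Delta_k$ is the graph of $W\mapsto(\pi_k|_W^{\otimes m})^{-1}(\bar S)$. The stabilizer of $W$ in $G$ therefore preserves this subspace. The stabilizer induces at least $\SL(W)$ on $W$, so $\bar S$ is stable under $\SL_w$.

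In case (U), we argue in the same way with $L_k\oplus L_k^\perp$. The stabilizer of $W$ induces at least $\SL(W)\times\SL(W^\perp)$.
\end{proof}

Let $\xi$ be given by Proposition~\ref{prop:point}, and let $I_\xi$ be its inertia group.

\begin{lem}\label{lem:local}
Let $w\ge2$. Then $I_\xi$ does not act on $V$ by scalars. If $\fsl(V_0)\simeq\fsl(V_j)$ as representations of $I_\xi$, then $\ell_1\mid j$.
\end{lem}

\begin{proof}
By Katz's equivalence, such an isomorphism gives a periodic sequence of invertible matrices $S_k$ over $\F(\!(x-\xi)\!)$ with
\[S_k\cdot\Ad M_k=\Ad M_{k+j}\cdot S_{k-1}^{(p)}.\]
The $\Ad M_k$ and their inverses have poles of order at most $2$. The largest pole order $\kappa$ of the $S_k^{\pm1}$ thus satisfies $p\kappa\le\kappa+4$, so $\kappa=0$. Consequently $\Ad M_k$ is invertible at $\xi$ if and only if $\Ad M_{k+j}$ is. By Proposition~\ref{prop:point}, it fails to be so exactly when $k\equiv k_0\pmod{\ell_1}$. Hence $\ell_1\mid j$.

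If $I_\xi$ acted by scalars, we could argue in the same way with the identity matrix in place of $\Ad M_{k+j}$. Then $\Ad M_{k_0}$ would be invertible at $\xi$, which it is not.
\end{proof}

\begin{prop}\label{prop:lower}
The normal closure in $\Gamma$ of the image of $I_\xi$ is $\Gamma^\circ$.
\end{prop}

\begin{proof}
We first show that $\Gamma\supseteq\SL_w(\F_{q_0})$, and may assume $w\ge2$. Choose $k$ with $w_k=w$. We have $\operatorname{End}(V_k)\otimes\det V_k\subseteq V_k^{\otimes w}$. By Lemma~\ref{lem:global} and Frobenius twisting, the representations $\fsl(V_j)$ and $\operatorname{Sym}^mV_j$ are irreducible for all $j$ and each fixed $m$.

The $\fsl(V_j)$ with $0\le j<\ell_0$ are pairwise nonisomorphic. This follows from Lemma~\ref{lem:local}, except for the pairs $(j,j+e)$ in case (U). For these, Lemma~\ref{lem:global} shows that $\operatorname{Hom}(\fsl(V_k),\fsl(V_{k+e}))$ has no stable line. The $\fsl(V_j)$ are the constituents of $\fsl_w(\F_{q_0})\otimes_{\F_p}\F$, and Frobenius permutes them transitively. So $\fsl_w(\F_{q_0})$ is an irreducible $\F_p[\Gamma]$-module.

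If $p\nmid|\Gamma|$, Jordan's theorem would give an abelian normal subgroup of bounded index. The irreducible representations of $\Gamma$ would then have bounded dimension, contradicting the irreducibility of $\operatorname{Sym}^mV$. So $\Gamma$ has elements of order $p$. By \eqref{eq:descent}, they lie in $\SL_w(\F_{q_0})\subseteq\GL_{w\ell_0}(\F_p)$. Their logarithms span $\fsl_w(\F_{q_0})$ over $\F_p$, by irreducibility.

Nori's theorem \cite[Theorem B]{Nor87} states that, for $p$ large in terms of $N$, the elements $g$ of order $p$ of a subgroup of $\GL_N(\F_p)$ generate the same group as the elements of order $p$ of $\tilde H(\F_p)$. Here $\tilde H$ is the algebraic group generated by the one-parameter groups $\exp(a\log g)$. In our case, the Lie algebra of $\tilde H$ shows that it is the Weil restriction of $\SL_w$ from $\F_{q_0}$. Hence $\Gamma\supseteq\SL_w(\F_{q_0})$.

By Proposition~\ref{prop:upper}, the normal closure lies in $\Gamma^\circ$. It contains $\SL_w(\F_{q_0})$, since it is not scalar when $w\ge2$. Finally, a basis vector of $\det V$ has order
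\[\frac1{1-q}\sum_{j=0}^{\ell-1}p^j\nu_{-j}(\xi)=-\frac{\mu\,p^i}{p^{\ell_1}-1}\]
in $\det E_0$, for some $i$. So $\det V(I_\xi)$ has order $(p^{\ell_1}-1)/\mu$, and equals $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:lower}, $\Gamma\supseteq\Gamma^\circ$ and $V$ is irreducible. The quotient $\Gamma/\Gamma^\circ$ is abelian of order prime to $p$, and unramified on $U$ by Proposition~\ref{prop:upper}. It is thus generated by $\sigma_0$ and $\sigma_1$. The conditions of the theorem determine $g_0$ and $g_1$ modulo $\Gamma^\circ$, and this gives the result.

In the general case, $\Gamma$ is the group of all $g\in\GL_w(\F_q)$ with $g^{(q_0)}\in\langle\e(t)\rangle g$. The absolute Galois group of $\F_q(x)$ acts on the fixed space $V^1$ of $\varphi^\ell$, and \eqref{eq:descent} still holds. By Proposition~\ref{prop:series}, $\mathbf f\in\kappa V^1$ for some $\kappa$ with $\kappa^{q-1}\in\F_p^\times$. That group multiplies $\kappa$ by elements of $\F_p^\times$, so its image in $\GL(\kappa V^1)$ is still $\Gamma$.
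\end{proof}

\subsection{Induced parameters}\label{ssec:induced}

We prove Theorem~\ref{thm:main}(3). Put $x=z^r$. We have $Z_\fa(\tau)=Z_\fb(r\tau)$, so the preceding results apply to $\fb$. The multiplication formula for Pochhammer symbols gives
\[f_\fa(z^r)=\frac1r\sum_{\zeta^r=1}f_\fb(\zeta z).\]
Let $W=\bigoplus_{i<r}\sigma_0^iV(\fb)$ be the representation induced from $\F(z)$ to $\F(x)$. By Proposition~\ref{prop:point}, the inertia group at $z=\xi$ acts nontrivially on the first summand only. So $W$ is irreducible. It is therefore isomorphic to the span of the conjugates of $f_\fb(z)$, which contains $f_\fa$. Hence the Galois group of $f_\fa$ is the image of $\G$ in $\GL(W)$.

By Proposition~\ref{prop:lower}, this image contains $\Gamma^\circ\times1\times\dots\times1$, and so $(\Gamma^\circ)^r$. Modulo $(\Gamma^\circ)^r$, the Galois group of $\F(z)$ has abelian image, of order prime to $p$, generated by inertia at $0$ and at the $r$-th roots of unity. Inertia at $z=1$ gives $\diag(g_1,1,\dots,1)$, and its conjugates under $\sigma_0$ give the other roots of unity. Finally, $\sigma_0$ shifts the summands cyclically, and $\sigma_0^r$ acts on the first one as $g_0$. \qed

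\subsection{Examples and uniformization}

\begin{proof}[Proof of Corollary~\ref{cor:mum}]
Here $w=1$, $\fa$ is not induced, and all the translations $t,t',\beta_*$ vanish. In case (O), $\omega_0=4$. Theorem~\ref{thm:main} thus gives the stated groups over $\F(x)$. Since $f^{q-1}\in\F_p(x)$, the splitting field over $\F_q(x)$ is $\F_q(x,f)\subset\F_q(\!(x)\!)$. It has no new constants, so the group over $\F_q(x)$ is the same. For $n=2$, this is the upper bound computed in \cite[Proposition 3.3.9]{CFV25}.
\end{proof}

\begin{ex}
Some primes must be excluded. For $\alpha=(\frac15,\frac45)$ and $p=2$, the coefficients of $f$ are $\binom{-1/5}k\binom{-4/5}k$. The numbers $-\frac15$ and $-\frac45$ have complementary $2$-adic digits, so $f\equiv1\pmod2$, although $q=4$.
\end{ex}

\begin{ex}
For ${}_3F_2((\frac19,\frac49,\frac59),(\frac13,1);x)$, the double point of $\beta$ forces $q_0=q$, and no exceptional case occurs. We have $w=2$ if $p\equiv1\pmod3$, and $w=1$ otherwise. For large $p$, the group over $\F_q(x)$ is $\GL_w(\F_q)$, as conjectured in \cite[Example 3.2.14]{CFV25}.
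\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(1)]
Fix the class of $p$ modulo $d$, and let $\sigma\in\Gal(K/\Q)$ be the corresponding Frobenius. If $w=n$, take the group generated by the companion matrices over $K$.

In case (2), let $K_0$ be the fixed field of $\sigma^{\ell_0}$. Let $G^\circ\subseteq\GL_w(K_0)$ be defined by the condition that the determinant be arbitrary, fixed by $\sigma^e$, or a square, according to the case. Its $\pp$-integral points reduce onto $\Gamma^\circ$.

The conditions on $g_0,g_1$ involve equations $y^{p^j-1}=\e(a)$ that are solvable in $k_\pp$. The norm of $\exp(2\mathbf i\pi a)$ to the fixed field of $\sigma^j$ is then a root of unity reducing to $1$, so it is $1$. By Hilbert's Theorem 90, the equation $\sigma^jy=\exp(2\mathbf i\pi a)y$ is solvable in $K^\times$. The elements $\e(\beta_*),\omega_0,\omega_\infty$ have obvious lifts. We can thus choose $g_0,g_1$ to be reductions of fixed diagonal matrices in $K^\times\GL_w(K_0)$. These normalize $G^\circ$ and are invertible at almost all $\pp$. Together with $G^\circ$, they generate the required group.

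In case (3), we use the corresponding block matrices.
\end{proof}

\section{The residual splitting field}\label{sec:counter}

We prove Theorem~\ref{thm:conj}(2). Consider the multinomial coefficients
\[a_k=\frac{(6k+1)!}{(3k+1)!\,k!^3},\qquad b_k=\frac{(6k)!}{(3k)!\,k!^3}.\]
The series $f=\sum a_kx^k$ is ${}_4F_3\big((\frac13,\frac12,\frac56,\frac76),(\frac43,1,1);1728x\big)$, and so is $D$-finite. Put $g=\sum b_kx^k$, and let $p=3m+1$ be prime.

We apply Lucas' theorem to $a_{pk+r}$ with $0\le r<p$. Adding the last digits of its four entries produces no carry exactly when $r<m/2$ or $r=m$. We get $a_{pk+r}\equiv a_rb_k$ in the first case, and $a_{pk+m}\equiv ca_k$ in the second, where
\[c=\frac{(3m)!}{m!^3}\equiv\binom{2m}m\pmod p.\]
Treating $b_k$ likewise, we obtain in $\F_p[\![x]\!]$
\begin{equation}\label{eq:AS}
g=Bg^p,\qquad f=Qg^p+cx^mf^p,
\end{equation}
with $B=\sum_{r\le m/2}b_rx^r$ and $Q=\sum_{r<m/2}a_rx^r$. In particular, $f\bmod p$ is separable algebraic.

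We claim that $f\notin\F_p(x,g)$. This field is a Kummer extension of $\F_p(x)$ with group contained in $\F_p^\times$. The projection onto the eigenspace $\F_p(x)g$ commutes with $p$-th powers. If $f$ belonged to the field, projecting \eqref{eq:AS} would give $u\in\F_p(x)$ with
\[uB=Q+cx^mu^p.\]
A finite pole of $u$ of order $j$ would give the right side a pole of order at least $pj-m>j$. So $u$ is a polynomial, and it is nonzero because $Q\ne0$. But then the right side has degree $m+p\deg u>\deg(uB)$. This proves the claim.

Hence $f$ has a conjugate $f'\ne f$ over $\F_p(x,g)$. The difference $\delta=f'-f$ lies in the splitting field of $f$ over $\F_p(x)$, and $\delta^{p-1}=1/(cx^m)$. The element $\gamma=x\delta^3$ then satisfies $\gamma^{p-1}=c^{-3}$. It is a constant, and its degree over $\F_p$ is the order of $c^3$ in $\F_p^\times$.

It remains to show that this order is unbounded. By Jacobi's congruence \cite[Chapter 9]{BEW98}, $c\equiv\pm L\pmod p$, where $4p=L^2+27M^2$. Fix $N\geq1$ and count the primes $p\le X$ with $L^{2N}\equiv1\pmod p$. Those with $|L|=1$ number $O(\sqrt X)$. Each other value of $L$ satisfies $2\le|L|<2\sqrt X$ and accounts for $O_N(\log X)$ primes, namely divisors of $L^{2N}-1$. The total is $O_N(\sqrt X\log X)$.

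The degree of the residual splitting field thus tends to infinity along a set of density one among the primes $p\equiv1\pmod3$. The residue fields of a number field have bounded degree, so they cannot contain these fields. \qed

\end{document}
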